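\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{problem}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\db}{\bar{d}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Which processes can be distinguished by finite observation?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gutman and Hochman proved that no finitely observable isomorphism invariant
separates an ergodic system from a zero-entropy extension of it. We find the
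exact criterion: two aperiodic ergodic systems of finite entropy cannot be
separated if and only if their entropies agree and the processes of one are
$\db$-limits of factors of the other. This can happen when neither system is a
factor of the other. More generally, on any class of processes closed under
isomorphism, we show that finitely observable invariants are $\db$-continuous,
and we characterize those which can be observed almost surely. We also describe
the finitely observable invariants of the rotations by any given set of
irrational angles. On the class of all irrational rotations they are constant,
which answers a question of Gutman and Hochman.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that the outputs $x_1,x_2,\ldots$ of an aperiodic ergodic process with
finitely many values are shown to us one at a time. We are told that the
underlying dynamical system is either $\X$ or $\Y$, but not which generating
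partition produced the outputs. Can we make a sequence of guesses which is
correct in the limit? More generally, which properties of a system can be
learned in this way, if it is known to lie in a given class?

We use the terminology of Gutman and Hochman \cite{GH}. Systems are invertible,
ergodic, aperiodic and of finite entropy, and a process \emph{arises} from a
system if it comes from a finite generating partition. A class $\C$ of such
processes is \emph{saturated} if it is closed under isomorphism. An
\emph{invariant} is a map $J:\C\to\Delta$ into a metric space which takes equal
values on isomorphic processes.

\begin{defn}
A \emph{scheme} is a sequence of maps $s_n:\mathbb{N}^n\to\Delta$. We call $J$
\emph{finitely observable} if for some scheme $s_n(x_1\ldots x_n)\to J(\mu)$ in
probability for every process $\mu\in\C$. We call it \emph{almost surely
observable} if the convergence can be made almost sure.
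\end{defn}

A scheme takes countably many values, so we assume throughout that $\Delta$ is
separable.

Ornstein and Weiss \cite{OW}, who worked with almost sure convergence, proved that
the observable invariants of the class of all ergodic processes are the
continuous functions of entropy. The main theorem of \cite{GH} says that if
$\X\to\Y$ is an extension with $h(\X)=h(\Y)$, then every finitely observable
invariant of the processes arising from $\X$ and $\Y$ is constant. That paper
ends with two questions. One concerns non-Bernoulli $K$-processes. Gutman and
Hochman later settled it using Austin's weak Pinsker theorem, and the result is
recorded in \cite[\S16.2]{Au}. The other asks whether a finitely observable
invariant of the irrational rotations must be constant; in \cite{GH} it is shown
to be constant on a set of angles of full measure.

Our first result replaces the sufficient condition of \cite{GH} by a necessary
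and sufficient one. Call $\Y$ an \emph{approximate factor} of $\X$ if the process
defined by any finite partition of $\Y$ is a limit, in Ornstein's $\db$ metric,
of processes defined by finite partitions of $\X$.

\begin{thm*}
Let $\C$ consist of the processes arising from $\X$ and from $\Y$. Every finitely
observable invariant on $\C$ is constant if and only if $h(\X)=h(\Y)$ and one of
the two systems is an approximate factor of the other. In all other cases some
scheme identifies the system almost surely.
\end{thm*}

The word ``approximate'' cannot be removed. We construct a continuum of systems,
none a factor of another, no two of which can be distinguished.

The theorem is a case of a result about arbitrary classes. Let $\M_r$ be the set
of shift-invariant probability measures on $\{1,\ldots,r\}^{\Z}$. We identify a
process with its law and write $\C_r=\C\cap\M_r$.

\begin{defn}
A \emph{gauge} on $\M_r$ is a function $\varphi:\M_r\to[0,\infty)$ which is
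weak-$*$ lower semicontinuous and $\db$-Lipschitz. An invariant $J$ is
\emph{gauged} if for every $r$ and every open $U\subseteq\Delta$ there are
countably many gauges $\varphi_i$ on $\M_r$ with
\[
\{\mu\in\C_r: J(\mu)\in U\}=\{\mu\in\C_r:\varphi_i(\mu)<1\text{ for some }i\}.
\]
It is \emph{affinely gauged} if the $\varphi_i$ can be chosen affine. The class
$\C$ is \emph{tame} if each $\C_r$ lies in the $\db$-closure of a weak-$*$
$\sigma$-compact set of ergodic measures in $\M_r$.
\end{defn}

The irrational rotations form a tame class, as does any class with countably many
isomorphism types.

\begin{thm*}
On any saturated class, a finitely observable invariant is gauged, and hence is
$\db$-continuous on each $\C_r$. An invariant is almost surely observable if and
only if it is affinely gauged. On a tame class these four properties
(finitely observable, almost surely observable, gauged, affinely gauged) coincide.
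\end{thm*}

Thus the description is complete for almost sure convergence on every class, and
for convergence in probability on tame classes. It is natural to hope that every
gauged invariant is finitely observable. We show that this is false, and we do not
have an exact criterion for convergence in probability on classes which are not
tame.

For rotations the criterion can be made explicit (Theorem \ref{thm:rot}). In
particular it answers the remaining question of \cite{GH}:

\begin{thm*}
Every finitely observable invariant of the class of irrational rotations is
constant. The same holds for the rotations by any non-meager set of irrational
angles. On the other hand, there is a Cantor set of angles for which the angle
itself is almost surely observable.
\end{thm*}

Topological criteria for consistent testing have a long history in statistics.
See Dembo and Peres \cite{DP} for independent samples, and Nobel \cite{No} and
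Ryabko \cite{Ry} for ergodic ones. Our tame classes are modeled on Nobel's
countable unions of uniformly ergodic families. Those works do not concern
isomorphism invariants, and it is invariance which forces $\db$-continuity.

Section 2 collects background and some approximation lemmas. The first two
theorems are proved in Section 3. Section 4 treats rotations and the two examples,
and Section 5 lists what remains open.

\section{Preliminaries}

Standard facts about joinings, entropy and $\db$ can be found in \cite{Gl,Sh}.

\subsection{Partitions, processes and the $\db$ metric}

Write $A_k=\{1,\ldots,k\}$. A partition of a system $\X=(X,\mathcal{B},m,T)$ is a
measurable map $P:X\to A_k$. Its $n$-name is
$P^n=(P,P\circ T,\ldots,P\circ T^{n-1})$, and $\mu_P\in\M_k$ is the law of
$(P\circ T^n)_{n\in\Z}$. The distance $\rho(P,Q)=m(P\ne Q)$ makes the partitions
with values in $A_k$ a complete separable metric space. For $\nu\in\M_k$, let
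$\nu^n$ be the law of $n$ consecutive coordinates. We write $\|\cdot\|$ for total
variation distance, that is, the largest discrepancy on an event.

For $\kappa,\nu\in\M_k$, the distance $\db(\kappa,\nu)$ is the minimum of
$\lambda(x_0\ne y_0)$ over joinings $\lambda$ of $\kappa$ and $\nu$. It is jointly
convex and jointly weak-$*$ lower semicontinuous, and
$\db(\mu_P,\mu_Q)\le\rho(P,Q)$.

A \emph{finite code} is a continuous shift-commuting map
$\pi:A_r^{\Z}\to A_k^{\Z}$; we identify it with the partition
$x\mapsto(\pi x)_0$. There are countably many finite codes, and for any
$\mu\in\M_r$ they are $\rho$-dense among the partitions of $(A_r^{\Z},\mu)$. The
map $\kappa\mapsto\pi\kappa$ is affine, weak-$*$ continuous and $\db$-Lipschitz,
and it preserves ergodicity.

We have two sources of affine gauges.

\begin{lem}\label{lem:gauges}
\begin{enumerate}
\item If $K\subseteq\M_k$ is a nonempty weak-$*$ compact set of ergodic measures,
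then some affine gauge agrees with $\db(\cdot,K)$ on all ergodic measures.
\item If $O\subseteq A_k^{\Z}$ is open and $\delta>0$, then
\[
\psi_{O,\delta}(\kappa)=\sup_{\nu\in\M_k}\big(\nu(O)-\delta^{-1}\db(\kappa,\nu)\big)
\]
is an affine gauge with Lipschitz constant $\delta^{-1}$, and
$\psi_{O,\delta}(\kappa)\ge\kappa(O)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $\kappa=t\kappa_1+(1-t)\kappa_2$ with $0<t<1$, and let $\nu\in\M_k$.
Multiply an optimal joining of $\kappa,\nu$ by the shift-invariant densities
$d\kappa_i/d\kappa$ and take second marginals. This gives $\nu_1,\nu_2\in\M_k$ with
\begin{equation}\label{eq:split}
\nu=t\nu_1+(1-t)\nu_2,\qquad
\db(\kappa,\nu)\ge t\,\db(\kappa_1,\nu_1)+(1-t)\,\db(\kappa_2,\nu_2).
\end{equation}

(1) The measures whose ergodic decomposition is carried by $K$ form a compact face
$F$ of $\M_k$. The function $\db(\cdot,F)$ is Lipschitz, lower semicontinuous and
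convex. It is concave by \eqref{eq:split}, since $\nu\in F$ implies
$\nu_1,\nu_2\in F$. If $\mu$ is ergodic and $\nu\in F$, almost every ergodic
component of a joining of $\mu$ and $\nu$ joins $\mu$ to a member of $K$. Hence
$\db(\mu,F)=\db(\mu,K)$.

(2) The Lipschitz bound and the last inequality are immediate. Concavity follows
from the joint convexity of $\db$, and convexity from \eqref{eq:split}.

To prove lower semicontinuity, let $\kappa_j\to\kappa$, fix $\nu$, and let
$\lambda$ be an optimal joining of $\kappa,\nu$. Cut a sample of $\kappa_j$ into
blocks of length $L$, with a uniformly random offset. Independently replace each
block $u$ by a block drawn from the $\lambda$-law of $y_1\ldots y_L$ given
$x_1\ldots x_L=u$ (defined arbitrarily if $\kappa^L(u)=0$). The resulting
stationary process $\nu_j$ satisfies
\[
\db(\kappa_j,\nu_j)\le\db(\kappa,\nu)+\|\kappa_j^L-\kappa^L\|,\qquad
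\|\nu_j^n-\nu^n\|\le\frac nL+\|\kappa_j^L-\kappa^L\|.
\]
Let $L$ tend to infinity slowly with $j$. Then $\nu_j\to\nu$, and since $O$ is open,
$\liminf\psi_{O,\delta}(\kappa_j)\ge\nu(O)-\delta^{-1}\db(\kappa,\nu)$.
\end{proof}

\subsection{Entropy and generators}

Logarithms are to base 2, and $h(P)=h(\mu_P)$ denotes the entropy of the process of
$P$. By Fano's inequality there is a nondecreasing function $\omega_k$, with
$\omega_k(t)\to0$ as $t\to0$, such that
\begin{equation}\label{eq:fano}
|h(\kappa)-h(\nu)|\le\omega_k(\db(\kappa,\nu))\qquad(\kappa,\nu\in\M_k).
\end{equation}

We use the following form of Krieger's theorem. It is Theorem 2.7 in the arXiv
version of \cite{GH}, where it is stated for the larger metric $2\rho$.

\begin{thm}\label{thm:gen}
Suppose $h(\X)<\log k$. For every $P:X\to A_k$ and $\tau>0$ there is a generator
$Q:X\to A_k$ with
\[
\rho(P,Q)<\tau+\frac{h(\X)-h(P)}{\log k-h(\X)}.
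\]
\end{thm}

The generators with values in $A_k$ form a $G_\delta$ set, and hence a Baire space.
Indeed, fix one generator $P_0$. Then $Q$ generates if and only if, for every $j$,
some finite code of the $Q$-process is at distance less than $1/j$ from $P_0$.

\subsection{Towers}

By the strong Rohlin lemma, given a partition $P$ and an integer $L$, there is a set
$B$ such that $B,TB,\ldots,T^{L-1}B$ are disjoint, they cover all but at most $1/L$
of the space, and $B$ is independent of $P^L$. Let $m_B$ be the normalized measure
on $B$. To \emph{paint} $P$ with a map $W:B\to A_k^L$ is to change $P$ on this
tower, and nowhere else, so that the $L$-name of each $x\in B$ becomes $W(x)$.

The first lemma is the usual copying argument, which also drives the proof in
\cite{GH}.

\begin{lem}\label{lem:copy}
Given $P:X\to A_k$, $\nu\in\M_k$, $n\ge1$ and $\tau>0$, there is $R:X\to A_k$ with
$\rho(P,R)\le\db(\mu_P,\nu)$ and $\|\mu_R^n-\nu^n\|<\tau$.
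\end{lem}

\begin{proof}
Take a tower as above with $L>\max\{n,n/\tau\}$. As $m_B$ has no atoms, we can choose
$W$ so that the $m_B$-law of $(P^L,W)$ is the $L$-block law of an optimal joining of
$\mu_P$ and $\nu$. Paint $P$ with $W$ to get $R$. The bound on $\rho$ holds on each
level of the tower. On each of the lowest $L-n+1$ levels $R^n$ has law $\nu^n$, and
the rest of the space has measure at most $n/L$.
\end{proof}

The second lemma strengthens Theorem \ref{thm:gen}. It preserves whole $n$-names, at
a cost which does not depend on $n$.

\begin{lem}\label{lem:block}
Suppose $h(\X)\le\log k-1$. Given $R:X\to A_k$, $n\ge1$ and $\tau>0$, there is a
generator $Q:X\to A_k$ with
\[
m(Q^n\ne R^n)<h(\X)-h(R)+\tau.
\]
\end{lem}

\begin{proof}
Put $h=h(\X)$. Take a tower of height $L$ with base $B$, and let $b=m(B)$, so that
$1-1/L\le Lb\le1$. Below, $o(1)$ refers to $L\to\infty$. The partition
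$\{B,X\setminus B\}$ has entropy $o(1)$. The induced map $T_B$ is ergodic and
aperiodic, and by Abramov's formula its entropy is $h/b$.

Let $R'$ equal $R$ on the tower and $1$ elsewhere. By \eqref{eq:fano}, the factor
generated by $R'$ and $B$ has entropy at least $h(R)-o(1)$. The system which it
induces on $B$ is generated by the $T_B$-process of $R^L$ together with the return
times. The return times generate the system induced by the factor of $B$ alone, which
has entropy $o(1)/b$. Abramov's formula therefore gives
\[
h(T_B,R^L)\ge\big(h(R)-o(1)\big)/b .
\]
Also $\log(k^L)-h/b=(Lb\log k-h)/b\ge(1-o(1))/b$. So Theorem \ref{thm:gen}, applied to
$T_B$ and the alphabet $A_k^L$, provides a generator $W:B\to A_k^L$ of $T_B$ with
\[
m_B(W\ne R^L)\le h-h(R)+o(1).
\]

Paint $R$ with $W$ to get $Q'$. The names $(Q')^n$ and $R^n$ agree on the lowest
$L-n+1$ levels above the set $\{W=R^L\}$, so
\[
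m\big((Q')^n\ne R^n\big)\le h-h(R)+o(1).
\]
Together, $Q'$ and $B$ determine the $T_B$-process of $W$, and hence generate $\X$.
Thus $h(Q')\ge h-o(1)$. Theorem \ref{thm:gen}, now applied to $T$, gives a generator
$Q$ with $\rho(Q,Q')=o(1)$. Since $n$ is fixed, $m(Q^n\ne(Q')^n)=o(1)$, and a large
$L$ completes the proof.
\end{proof}

\section{Observable invariants}

The proofs in \cite{OW} and \cite{GH} defeat a given scheme by building a single
process on which it oscillates. We ask instead what follows from the convergence of a
scheme on all generators of one system. By Baire's theorem the convergence has some
uniformity near one of them. The point is that this uniformity spreads to \emph{every}
stationary process which is $\db$-close to that generator, whatever system it comes
from. The use of category in coding problems goes back to Burton and Rothstein; see
\cite{BKS}.

\begin{thm}\label{thm:main}
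Let $J$ be an invariant on a saturated class $\C$.
\begin{enumerate}
\item If $J$ is finitely observable then it is gauged. In particular it is
$\db$-continuous on each $\C_r$.
\item $J$ is almost surely observable if and only if it is affinely gauged.
\item If $\C$ is tame and $J$ is gauged, then $J$ is affinely gauged.
\item If $\C$ has countably many isomorphism types and $J$ is $\db$-continuous on each
$\C_r$, then $J$ is almost surely observable.
\end{enumerate}
\end{thm}

The proof rests on two lemmas. The first is the uniformity just described.

\begin{lem}\label{lem:uniform}
Suppose $h(\X)\le\log k-1$. Let $\mathcal{O}_1,\mathcal{O}_2,\ldots$ be families of
open subsets of $A_k^{\Z}$. Assume that for each generator $Q:X\to A_k$ there is an
$N$ such that $\mu_Q(O)\le1/8$ for all $O\in\mathcal{O}_N$. Then there are $N$,
$\delta>0$ and a generator $P:X\to A_k$ such that $\nu(O)\le1/4$ for all
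$O\in\mathcal{O}_N$ and all $\nu\in\M_k$ with $\db(\nu,\mu_P)<\delta$.
\end{lem}

The second produces schemes. For the $\db$-distance to the invariant measures of a
subshift, an estimator is provided by the work of McGoff and Nobel \cite{MN}.

\begin{lem}\label{lem:estimate}
For each affine gauge $\varphi$ on $\M_r$ there are maps $t_n:A_r^n\to[0,\infty)$ such
that $t_n(x_1\ldots x_n)\to\varphi(\mu)$ almost surely for every ergodic $\mu\in\M_r$.
\end{lem}

We first deduce the theorem, and then prove the lemmas.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{From schemes to gauges.} We prove (1) and the forward implication of (2)
together. Let $(s_n)$ converge to $J$. Fix $r$, an open set $U$, and a countable base of
$\Delta$, and put $k=2r$. Let $\mu\in\C_r$ satisfy $J(\mu)\in U$. We shall find a gauge
$\varphi$, from a countable list independent of $\mu$, such that $\varphi(\mu)<1$ and
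$J(\nu)\in U$ for all $\nu\in\C_r$ with $\varphi(\nu)<1$.

Choose a basic open set $V$ with $J(\mu)\in V$ and $\overline V\subseteq U$. Let
$E_n\subseteq A_k^{\Z}$ be the clopen set on which $s_n(x_1\ldots x_n)\notin V$. Define
\[
\mathcal{O}_N=\{E_n:n\ge N\}\qquad\text{or}\qquad
\mathcal{O}_N=\Big\{\bigcup_{n\ge N}E_n\Big\},
\]
according as the scheme converges in probability or almost surely. Every generator of
$\X=(A_r^{\Z},\mu)$ defines a process in $\C$ on which $J$ equals $J(\mu)$. So Lemma
\ref{lem:uniform} applies and gives $N$, $P$ and $\delta$, which we take rational. Set
\[
\psi=\sup_{O\in\mathcal{O}_N}\psi_{O,\delta}.
\]
By Lemma \ref{lem:gauges} this is a gauge on $\M_k$ with Lipschitz constant
$\delta^{-1}$, and in the almost sure case it is affine. Moreover $\psi(\mu_P)\le1/4$,
because a measure $\nu$ with $\db(\nu,\mu_P)\ge\delta$ contributes at most $0$ to the
supremum defining $\psi_{O,\delta}(\mu_P)$.

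Choose a rational $\theta>0$ with $\omega_r(\theta)<\delta/4$. Since $P$ generates, there
is a finite code $\pi':A_k^{\Z}\to A_r^{\Z}$ which recovers $x_0$ from the $P$-process with
error probability less than $\theta/8$. Next choose a finite code
$\pi:A_r^{\Z}\to A_k^{\Z}$ so close to $P$ that
\[
\rho(P,\pi)<\delta/8\quad\text{and}\quad e(\mu)<\theta/4,\qquad
\text{where } e(\kappa)=\kappa\big((\pi'\pi x)_0\ne x_0\big).
\]
The function
\[
\varphi(\kappa)=2\psi(\pi\kappa)+\theta^{-1}e(\kappa)
\]
is a gauge on $\M_r$, and it is affine if $\psi$ is. It is determined by
$(V,N,\delta,\theta,\pi,\pi')$, for which there are countably many possibilities. Also
$\varphi(\mu)<2(1/4+1/8)+1/4=1$.

Now let $\nu\in\C_r$ satisfy $\varphi(\nu)<1$. Then $e(\nu)<\theta$, so by \eqref{eq:fano}
\[
h(\pi\nu)\ge h(\pi'\pi\nu)>h(\nu)-\delta/4 .
\]
As $\log k-h(\nu)\ge1$, Theorem \ref{thm:gen} gives a process $\nu'\in\M_k$ isomorphic to
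$\nu$ with $\db(\nu',\pi\nu)<\delta/4$. Since $\psi(\pi\nu)<1/2$ we get $\psi(\nu')<3/4$,
and hence $\nu'(E_n)<3/4$ for all $n\ge N$. But $\nu'\in\C$, so $s_n\to J(\nu)$ in
$\nu'$-probability. Therefore $J(\nu)\in\overline V\subseteq U$, as required. Continuity
follows because the sets $\{\varphi<1\}$ are $\db$-open.

\smallskip
\emph{From affine gauges to schemes.} The largest symbol seen so far is almost surely
eventually constant, so it is enough to construct a scheme for each $\C_r$ separately.

Fix $\ell\ge1$ and cover $\Delta$ by countably many open balls of radius $2^{-\ell}$. The
hypothesis gives affine gauges $\varphi_i$ and points $c_i\in\Delta$ such that the sets
$\{\varphi_i<1\}$ cover $\C_r$, and $\dist(J(\mu),c_i)<2^{-\ell}$ whenever $\mu\in\C_r$ and
$\varphi_i(\mu)<1$. Let $t_{i,n}$ estimate $\varphi_i$ as in Lemma \ref{lem:estimate}. At
time $n$ select the least $i\le n$ which maximizes $2^{-i}(1-t_{i,n})$, and put
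$g_{\ell,n}=c_i$.

For $\mu\in\C_r$, almost surely this maximum eventually exceeds a positive constant. The
selected index then stays in a finite set, on which the estimates converge, so eventually
it satisfies $\varphi_i(\mu)<1$. Thus almost surely, for every $\ell$,
\begin{equation}\label{eq:level}
\dist(g_{\ell,n},J(\mu))<2^{-\ell}\quad\text{for all large }n.
\end{equation}

Let $\ell(n)\le n$ be the largest integer such that
$\dist(g_{a,n},g_{b,n})\le2^{-a}+2^{-b}$ for all $a,b\le\ell(n)$, and put
$s_n=g_{\ell(n),n}$. For fixed $a$, \eqref{eq:level} shows that eventually $\ell(n)\ge a$ and
$\dist(s_n,J(\mu))\le3\cdot2^{-a}$. This completes the proof of (2).

\smallskip
\emph{Tame classes.} Let $K_1,K_2,\ldots\subseteq\M_r$ be compact sets of ergodic measures
whose union contains $\C_r$ in its $\db$-closure. Let $\varphi$ be a gauge with Lipschitz
constant $\Lambda>0$, and let $\mu\in\C_r$ satisfy $\varphi(\mu)<1$. Choose a rational $c>0$
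with $\varphi(\mu)<1-3c$, and then $j$ with $\db(\mu,K_j)<c/\Lambda$. The set
\[
K=K_j\cap\{\varphi\le1-2c\}
\]
is compact, and $\db(\mu,K)<c/\Lambda$. By Lemma \ref{lem:gauges}, some affine gauge
$\varphi'$ equals $(\Lambda/c)\,\db(\cdot,K)$ on ergodic measures. Then $\varphi'(\mu)<1$, and
$\varphi'(\nu)<1$ implies $\varphi(\nu)<1$ for $\nu\in\C_r$. There are countably many pairs
$(j,c)$, so (3) follows.

\smallskip
\emph{Countable classes.} Here $\C_r$ is $\db$-separable, because spaces of partitions are
$\rho$-separable. A relatively open subset of $\C_r$ is then a countable union of $\db$-balls
with ergodic centers. Lemma \ref{lem:gauges}(1), with $K$ a single point, shows that $J$ is
affinely gauged, and (2) gives (4).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:uniform}]
We find a ball of generators on which the bound $1/8$ holds with one value of $N$. We then
show that the $n$-names of a nearby process can be imitated inside this ball, however large
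$n$ is.

\emph{Choosing $N$, $P$ and $\delta$.} For open $O$ the map $Q\mapsto\mu_Q(O)$ is lower
semicontinuous. So the generators satisfying $\mu_Q(O)\le1/8$ for all $O\in\mathcal{O}_N$ form
a relatively closed set $G_N$. These sets cover the Baire space of generators. Hence there are
$N$, a generator $P$ and $0<\eta<1/8$ such that all generators within $\eta$ of $P$ lie in
$G_N$. Choose $\delta>0$ with $\omega_k(\delta)+2\delta<\eta$.

\emph{Imitating $\nu$.} Let $\db(\nu,\mu_P)<\delta$ and $n\ge1$. Lemma \ref{lem:copy} gives $R$
with $\rho(P,R)<\delta$ and $\|\mu_R^n-\nu^n\|<\delta$. By \eqref{eq:fano},
$h(\X)-h(R)\le\omega_k(\delta)$. Lemma \ref{lem:block} then gives a generator $Q$ with
$m(Q^n\ne R^n)<\omega_k(\delta)+\delta$. Consequently $\rho(P,Q)<\eta$, so that $Q\in G_N$, and
$\|\mu_Q^n-\nu^n\|<1/8$.

Now let $O\in\mathcal{O}_N$. A clopen set $E\subseteq O$ depends on $n$ consecutive coordinates
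for some $n$. With the corresponding $Q$ we get $\nu(E)\le\mu_Q(O)+1/8\le1/4$. Finally, $O$ is an
increasing union of clopen sets.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:estimate}]
We begin with a standard approximation (compare \cite[\S I.1]{Al}). Let $\mathcal{F}$ be the
countable set of rational-valued functions $f$ of finitely many coordinates such that
$\int f\,d\kappa<\varphi(\kappa)$ for all $\kappa\in\M_r$. The epigraph of $\varphi$ is closed and
convex. By the Hahn--Banach theorem, any compact convex subset of $\M_r\times\mathbb{R}$ lying
strictly below the graph of $\varphi$ also lies strictly below the graph of
$\kappa\mapsto\int f\,d\kappa$ for some $f\in\mathcal{F}$. This applies to single points. Since
$\varphi$ is affine, it also applies to the convex hull of the graphs of two such functionals.
Hence there are $f_1=-1,f_2,f_3,\ldots$ in $\mathcal{F}$ such that $\int f_j\,d\kappa$ increases
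strictly to $\varphi(\kappa)$ for every $\kappa$.

Some ergodic average $u_j$ of $f_{j+1}-f_j$ is positive everywhere. Otherwise a limit of empirical
measures would be a $\kappa\in\M_r$ with $\int(f_{j+1}-f_j)\,d\kappa\le0$. Thus
\[
\varphi(\kappa)+1=\sum_j\int u_j\,d\kappa ,
\]
where each $u_j$ is positive and depends on a finite window of coordinates.

Let $T$ be the shift. Let $v_n$ be $1/n$ times the sum of $u_j(T^ix)$ over those $1\le i,j\le n$
for which the window of $u_j\circ T^i$ lies in $[1,n]$. For ergodic $\mu$, the ergodic theorem
applied to $\sum_ju_j$ gives $\limsup v_n\le\varphi(\mu)+1$ almost surely. Applied to the finite
partial sums, it gives $\liminf v_n\ge\varphi(\mu)+1$. Take $t_n=\max\{v_n-1,0\}$.
\end{proof}

We can now give the exact form of the theorem of \cite{GH}.

\begin{thm}\label{thm:pair}
Let $\C$ consist of the processes arising from $\X$ and from $\Y$. If $h(\X)=h(\Y)$ and one system
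is an approximate factor of the other, then every finitely observable invariant on $\C$ is
constant. Otherwise, the invariant equal to $0$ on $\X$ and $1$ on $\Y$ is almost surely observable.
\end{thm}

\begin{proof}
We claim that the following are equivalent:
\begin{enumerate}
\item[(a)] for some $r$, a process in $\M_r$ arising from $\Y$ is a $\db$-limit of processes in
$\M_r$ arising from $\X$;
\item[(b)] $h(\X)=h(\Y)$, and $\Y$ is an approximate factor of $\X$.
\end{enumerate}
Assume (a), say $\mu_j\to\nu$. The entropies agree by \eqref{eq:fano}. Also $\pi\mu_j\to\pi\nu$ in
$\db$ for every finite code $\pi$, and finite codes approximate every partition of $\Y$. This gives (b).

Assume (b). Choose $r$ with $\log r>h(\Y)$, a generator $Q$ of $\Y$ with values in $A_r$, and
partitions $P_j$ of $\X$ with $\db(\mu_{P_j},\mu_Q)\to0$. Replacing all symbols larger than $r$ by $1$
does not increase this distance, so we may assume that $P_j$ takes values in $A_r$. Then
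$h(P_j)\to h(\X)$, and Theorem \ref{thm:gen} gives generators $P_j'$ with $\rho(P_j,P_j')\to0$. This
gives (a).

If (a) holds for either ordering of the systems, Theorem \ref{thm:main}(1) forces $J(\X)=J(\Y)$. If it
fails for both, the invariant in the statement is $\db$-continuous on each $\C_r$, and Theorem
\ref{thm:main}(4) applies.
\end{proof}

\section{Some applications}

\subsection{Rotations}

Let $R_\alpha$ be the rotation of $\T=\mathbb{R}/\Z$ by $\alpha$. For a set $S\subseteq\T$ of irrational
angles, let $\C(S)$ be the class of processes arising from the $R_\alpha$ with $\alpha\in S$. Say that
$\Phi\subseteq\T$ is \emph{closed under division} if $q\beta\in\Phi$ implies $\beta\in\Phi$, for every
nonzero integer $q$.

\begin{thm}\label{thm:rot}
A map $j:S\to\Delta$ has the form $j(\alpha)=J(R_\alpha)$ for a finitely observable invariant $J$ on
$\C(S)$ if and only if, for every open $U\subseteq\Delta$, there is an $F_\sigma$ set
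$\Phi\subseteq\T$, closed under division, with $j^{-1}(U)=S\cap\Phi$. In that case $J$ is almost surely
observable.
\end{thm}

\begin{proof}
For $\beta\in[0,1]$ let $\sigma_\beta\in\M_2$ be the law of the partition $\{[0,\beta),[\beta,1)\}$ under
$R_\beta$. It depends continuously on $\beta$. For irrational $\beta$ it arises from $R_\beta$, and for
rational $\beta$ it is carried by one periodic orbit. So the $\sigma_\beta$ form a compact set of ergodic
measures. The images of this set under finite codes show that $\C(S)$ is tame.

Suppose $J$ is finitely observable. Let $\varphi_i$ be the gauges on $\M_2$ which Theorem
\ref{thm:main}(1) provides for $U$. The set $\{\beta\in[0,1]:\varphi_i(\sigma_\beta)<1\text{ for some }i\}$
is $\sigma$-compact; let $F$ be its image in $\T$. Then
\[
\Phi=\{\beta\in\T:q\beta\in F\text{ for some integer }q\ne0\}
\]
is $F_\sigma$, is closed under division, and contains $j^{-1}(U)$. Conversely, let $\gamma\in S$ and
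$q\gamma\in F$, say $\varphi_i(\sigma_{q\gamma})<1$. The process $\sigma_{q\gamma}$ is a factor of
$R_\gamma$, which has entropy zero. By Theorem \ref{thm:gen} it is a $\db$-limit of two-valued processes
arising from $R_\gamma$. One of these has $\varphi_i<1$, so $j(\gamma)\in U$.

Now suppose that $j$ satisfies the condition. Taking $q=-1$ shows that $j(\alpha)=j(-\alpha)$ when both are
defined, so $j$ comes from an invariant $J$. By Theorem \ref{thm:main}(2) and (3), it suffices to show that
$J$ is gauged. Fix $r$ and $U$, and write $\Phi\setminus\{0\}$ as a countable union of nonempty compact
sets. For one of these sets $F$, and a function $f:A_r^{\Z}\to\mathbb{Q}(\sqrt{-1})$ of finitely many
coordinates, put
\begin{gather*}
a(\kappa,\beta)=\inf_{n\ge1}\int\Big|\frac1n\sum_{l<n}e^{-2\pi il\beta}f\circ T^l\Big|\,d\kappa,\\
\varphi(\kappa)=\max\Big\{0,\;2-\max_{\beta\in F}a(\kappa,\beta)\Big\}.
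\end{gather*}
The function $a$ is jointly upper semicontinuous, and it is $\db$-Lipschitz in $\kappa$ uniformly in
$\beta$. So $\varphi$ is a gauge, and we have defined countably many such gauges.

Let $\mu\in\M_r$ arise from $R_\alpha$, with $\alpha\in F$. Take an eigenfunction of modulus $2$ and
eigenvalue $e^{2\pi i\alpha}$, and choose $f$ at distance less than $1$ from it in $L^1(\mu)$. Then
$a(\mu,\alpha)>1$, so $\varphi(\mu)<1$. Conversely, let $\nu$ arise from $R_\gamma$, with $\gamma\in S$ and
$\varphi(\nu)<1$. By the mean ergodic theorem $e^{2\pi i\beta}$ is an eigenvalue of $R_\gamma$ for some
$\beta\in F$. Thus $\beta=q\gamma$ with $q\ne0$, so $\gamma\in\Phi$ and $j(\gamma)\in U$.
\end{proof}

\begin{cor}\label{cor:rot}
\begin{enumerate}
\item If $S$ is not meager, and in particular if it consists of all irrationals, every finitely observable
invariant on $\C(S)$ is constant.
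\item If $S$ is compact and no element of $S$ is an integer multiple of another, the angle is an almost
surely observable complete invariant on $\C(S)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Cover $\Delta$ by countably many open balls of radius $\varepsilon$. The corresponding $F_\sigma$ sets
cover $S$, so one of them, say $\Phi$, contains an interval. Every irrational has a nonzero multiple in this
interval. Hence $S\subseteq\Phi$, and the range of the invariant has diameter at most $2\varepsilon$.

(2) For open $U\subseteq\T$, let $\Phi$ be the set of $\beta$ such that $q\beta\in S\cap U$ for some $q\ne0$.
\end{proof}

Part (2) applies to any Cantor set of angles which, together with $1$, are rationally independent. It also
applies to $S=\{2\alpha,3\alpha\}$. So two systems may be distinguishable although they have both a common
factor and a common extension of the same entropy.

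\subsection{Indistinguishable systems which are not factors of each other}

\begin{prop}
There is a family of continuum many zero-entropy systems such that each is an approximate factor of every
other, and none is a factor of any other.
\end{prop}

\begin{proof}
Fix real numbers $\alpha,\beta$ with $1,\alpha,\beta$ rationally independent. For $n\ge0$ let
$\mathcal{Z}_n$ be the skew product
\[
(t,z,u)\mapsto(t+\beta,\;z+2^{-n}\alpha,\;u+z)
\]
on $\T^3$ with Haar measure. It is ergodic and has entropy zero. By Fourier expansion, its eigenvalues
(written additively) form the group $2^{-n}\Z\alpha+\Z\beta\pmod 1$. For
$\varepsilon=(\varepsilon_n)_{n\ge0}$ with $\varepsilon_n\in\{0,1\}$, the maps
\[
(t,z,u)\mapsto(t,\;2z-\varepsilon_n\beta,\;2u-\varepsilon_nt)
\]
are factor maps $\mathcal{Z}_{n+1}\to\mathcal{Z}_n$. Let $\X_\varepsilon$ be the inverse limit, with
coordinates $t,z_n,u_n$. It is ergodic and aperiodic, has entropy zero, and its eigenvalue group is
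$\Gamma=\Z[1/2]\alpha+\Z\beta\pmod1$.

Every finite partition of $\X_\varepsilon$ can be approximated by a partition of some $\mathcal{Z}_n$, and
$\mathcal{Z}_n$ is a factor of every $\X_{\varepsilon'}$. So these systems are approximate factors of one
another.

Suppose there is a factor map $\X_{\varepsilon'}\to\X_\varepsilon$, and let $\tilde z_n,\tilde u_n$ be the
pull-backs of the coordinates of $\X_\varepsilon$. The function $\tilde z_n-z_n$ is invariant, so it equals a
constant $\theta_n$. The dynamics adds $\theta_n$ to $\tilde u_n-u_n$, so $\theta_n\in\Gamma$. The relations
$2\tilde z_{n+1}=\tilde z_n+\varepsilon_n\beta$ and $2z_{n+1}=z_n+\varepsilon'_n\beta$ give
\[
2\theta_{n+1}=\theta_n+(\varepsilon_n-\varepsilon'_n)\beta .
\]
Let $q_n\in\Z$ be the coefficient of $\beta$ in $\theta_n$. Then
$2q_{n+1}=q_n+\varepsilon_n-\varepsilon'_n$, and hence
\[
q_0+\sum_{l<n}2^l(\varepsilon_l-\varepsilon'_l)=2^nq_n\qquad\text{for all }n.
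\]
Thus the $2$-adic integers $\sum2^l\varepsilon_l$ and $\sum2^l\varepsilon'_l$ differ by an ordinary integer.
It remains to choose one $\varepsilon$ from each coset of $\Z$ in the $2$-adic integers.
\end{proof}

By Theorem \ref{thm:pair}, no two of these systems can be distinguished.

\subsection{A gauged invariant which is not observable}

Write $c_n(\kappa)=\kappa(x_0\ne x_n)$. A system is \emph{rigid} if a sequence of its positive powers tends
to the identity. Equivalently, $\inf_{n\ge1}c_n(\mu)=0$ for one, and hence every, process $\mu$ arising
from it. The obstruction in the next example comes from non-ergodic mixtures, as do those in \cite{Ry,YZ}.

\begin{prop}\label{prop:wild}
Let $\C$ consist of the processes arising from one irrational rotation $R$ and from all weakly mixing
non-rigid systems. Let $J$ equal $1$ on the former and $0$ on the latter. Then $J$ is gauged but not finitely
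observable.
\end{prop}

\begin{proof}
Rotations are rigid, so the gauges $\max\{0,2-i\inf_nc_n\}$, $i\ge1$, describe $J^{-1}(0)$. If $\mu$ arises
from $R$ and $\nu$ is weakly mixing, their only joining is the product, so
$\db(\mu,\nu)\ge1-\max_a\mu(x_0=a)>0$. Thus $J^{-1}(1)\cap\C_r$ is $\db$-open in $\C_r$. Being separable, it
is a countable union of balls. Hence $J$ is gauged.

Suppose that a scheme $(s_n)$ converges to $J$; we may round its values to $0$ or $1$. Consider the compact
convex set
\[
K=\{\kappa\in\M_2:\tfrac13\le\kappa(x_0=1)\le\tfrac23,\ \ c_n(\kappa)\ge\tfrac15\text{ for all }n\ge1\},
\]
which contains the fair coin process. For $\kappa\in K$ and $0<p<1$, define $\kappa_p$ as follows. Cut $\Z$
between consecutive sites independently with probability $p$, and fill the resulting intervals with
independent samples of $\kappa$. The process $\kappa_p$ is mixing, has the same one-site law as $\kappa$, and
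tends to $\kappa$ as $p\to0$. With $w=\kappa(x_0=1)$ we have $2w(1-w)\ge4/9$ and
\begin{equation}\label{eq:cut}
c_n(\kappa_p)=(1-p)^nc_n(\kappa)+\big(1-(1-p)^n\big)\,2w(1-w)>\tfrac15 .
\end{equation}
So the weakly mixing measures, which form a $G_\delta$ set, are dense in $K$. Those in $K$ belong to
$J^{-1}(0)$. By Baire's theorem, one of the closed sets
\[
K_N=\{\kappa\in K:\kappa(s_n=1)\le\tfrac14\text{ for all }n\ge N\}
\]
has nonempty interior in $K$.

Take $\kappa$ in this interior. After mixing in a little of the fair coin we may assume $1/3<w<2/3$. Fix $p$ so
small that $\kappa_p$ is also in the interior. By \eqref{eq:cut} there is an $L$ with $c_n(\kappa_p)>2/5$ for
$n\ge L$. Consequently $c_n((\kappa_p+\mu)/2)>1/5$ for all $n\ge L$ and \emph{every} $\mu\in\M_2$. The finitely
many other inequalities defining $K$ are strict at $\kappa_p$. So $(\kappa_p+\mu)/2\in K_N$ whenever $\mu$ is
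weak-$*$ close enough to $\kappa_p$.

By Lemma \ref{lem:copy} and Theorem \ref{thm:gen}, the processes arising from $R$ are weak-$*$ dense in $\M_2$,
so we may take $\mu$ to be one of them. Then $\mu(s_n=1)\le1/2$ for all $n\ge N$, contradicting $J(\mu)=1$.
\end{proof}

\section{Remarks and problems}

The continuity in Theorem \ref{thm:main} has to be stated for one alphabet at a time. Entropy is finitely
observable, but it is not $\db$-continuous when the alphabet is allowed to grow.

Proposition \ref{prop:wild} shows that tameness cannot be dropped from Theorem \ref{thm:main}(3). On a general
class we have placed the finitely observable invariants between the affinely gauged ones and the gauged ones,
and no more precisely than that.

\begin{problem}
Is there a comparably simple criterion for observability in probability on an arbitrary saturated class?
\end{problem}

For hypotheses which need not be isomorphism invariant, Yao \cite{Ya} has shown that consistency in probability
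is strictly weaker than almost sure consistency. By Theorem \ref{thm:main}, there is no such gap for invariants
on a tame class.

Finally, it is asked in \cite{GH} whether two non-Bernoulli $K$-systems of equal entropy always have a common
$K$-extension of that entropy. Our methods do not address this. Theorem \ref{thm:pair} suggests a related
problem.

\begin{problem}
For which pairs of $K$-systems of equal entropy is one an approximate factor of the other?
\end{problem}

\end{document}
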